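# Lifted Bayesian networks with hidden relations: posterior quantifier elimination and polynomial time inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lifted Bayesian network defines a probability distribution on the relational structures with domain $\{1,\dots,n\}$. Koponen proved that, for noncritical networks, noncritical formulas of conditional probability logic (CPL) are almost surely equivalent to quantifier-free formulas. This settles unconditional inference on large domains. We solve the corresponding problem for inference from evidence, where some relations are observed on the whole domain and the others are hidden. The arities are arbitrary and no identifiability is assumed. For every noncritical network, and all evidence outside a set of exponentially small probability, the following hold with exponentially small error. (a) The posterior probability of a noncritical formula takes one of finitely many values, and CPL-formulas in the observed relations tell which. (b) The likelihood of the evidence is a product of local weights. (c) The likelihood can be computed, and all hidden relations can be sampled from their joint posterior, in polynomial time. The formulas and algorithms can be computed from the network. Under standard hardness assumptions, (c) fails for worst-case evidence and for critical networks.

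## 1. Introduction

A lifted Bayesian network for a signature $\sigma$ is a finite description of a probability distribution $\mathbb P_n$ on the $\sigma$-structures with domain $[n]=\{1,\dots,n\}$, for all $n$ at once. Koponen [16] showed that, unless certain critical thresholds are used, every formula of conditional probability logic is almost surely equivalent to a quantifier-free one. Hence the probability of a query can be approximated at a cost which does not depend on $n$.

Bayesian networks are mostly used for *conditional* queries. One observes the relations in some $\tau\subseteq\sigma$, say a table of links or of transactions, and asks about the relations which were not observed. The evidence is then a whole $\tau$-structure $\mathcal B$. Its probability is in general exponentially small, so a convergence law says nothing about conditioning on it. It also tends to have no nontrivial automorphisms, while lifted inference algorithms depend on symmetry. Conditioning on binary relations is in fact #P-hard [23]. Tractable cases are known when the evidence has bounded Boolean rank [22] or bounded treewidth [18], but a random binary relation has neither property.

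We show that for evidence which is *typical for the network* the problem is tractable, for every noncritical network and every choice of $\tau$.

Here is an example of what has to be handled. A uniformly random graph $E$ is hidden. For distinct $x,y,z$ we observe an atom $T(x,y,z)$, which is true with probability $2/3$ if $\{x,y,z\}$ spans an odd number of edges, and with probability $1/3$ otherwise. The parity of every triple can be recovered by a majority vote over a fourth vertex. Still, every single edge has posterior probability $1/2$, because complementing $E$ across a cut preserves all the parities. The posterior is almost uniform on $2^{n-1}$ graphs, any two of which differ in at least $n-1$ pairs. So there is no single hidden structure to recover, and changing one atom at a time does not lead from one solution to another. The likelihood is, up to an exponentially small relative error,
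$$
\tfrac12\cdot 2^{\,n}\cdot(\tfrac12)^{\binom n2}\cdot(\tfrac23)^{a}(\tfrac13)^{a'}, \tag{1.1}
$$
where $a$ and $a'$ count the ordered triples at which $T$ agrees and disagrees with the parity. In a general network such ambiguities may occur in all arities, and each may depend on hidden relations of lower arity.

Our first theorem (Theorem 3.3) eliminates the hidden relations from posterior probabilities. For $\tau=\emptyset$ it reduces to the convergence law of [16]. Theorem 3.4 says that the likelihood always has the form (1.1). As a consequence, the entropy of the evidence is a polynomial in $n$ up to an exponentially small error (Corollary 3.5). Theorem 3.6 gives polynomial time algorithms for the likelihood and for posterior sampling, and Theorem 3.7 says that all of this can be constructed from the network.

The proofs rest on one principle (Lemma 4.4). On an infinite domain, evidence never changes the relative probabilities of the configurations which remain possible. It only rules configurations out. This holds also for partial configurations, provided that they are closed downwards. Conditional probabilities of single atoms therefore take finitely many values, and they reach their limits exactly, after finitely many observations.

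Earlier convergence laws for directed relational models and probability logics, such as [5, 14, 15, 16, 17], concern prior probabilities. The closest results on posteriors concern block models, in which the hidden relations are unary. There the posterior concentrates on the true labels up to finitely many symmetries [8, 19], and the marginal likelihood is asymptotically equivalent to the complete likelihood [6]. Those works also treat unknown parameters, which we do not. For general exchangeable structures the leading term of the entropy is known, and the lower order behaviour can be very irregular [2].

Several of our ideas have ancestors. Lemma 4.3 is a quasirandomness argument of the kind used for exchangeable arrays and hypergraph limits [3, 11, 13, 21]. Conditioning on a set of reference elements comes from proofs of the Aldous–Hoover theorem [4]. Lemma 4.5 resembles the balance condition in the counting dichotomy of [10], and the induction in Lemma 4.13 resembles the proof of eventual polynomiality for FI-modules [9]. The use of Ramsey's theorem for a decision problem follows the pattern of [7].

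Section 2 recalls the background. Section 3 states the main results and shows that their hypotheses are needed. Section 4 contains the proofs and Section 5 some remaining questions.

## 2. Preliminaries

Signatures are finite and relational, with positive arities. We write $\mathcal A\restriction\tau$ for a reduct, $\operatorname{rng}(\bar a)$ for the set of entries of a tuple, and $\theta(\mathcal B)$ for the set of tuples satisfying $\theta$ in $\mathcal B$. Total variation distance is denoted $\|P-Q\|$. A function of $n$ is *negligible* if it is $O(e^{-cn})$ for some $c>0$. An *interval* is a finite nonempty set of consecutive positive integers.

**Definition 2.1 (CPL and lifted Bayesian networks [16]).**

(i) In a finite structure, $\|\varphi\mid\psi\|_{\bar y}$ is the proportion of tuples $\bar y$ satisfying $\varphi$ among those satisfying $\psi$. The logic $CPL(\sigma)$ extends first-order logic by the constructions
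$$r+\|\varphi\mid\psi\|_{\bar y}\ge\|\theta\mid\chi\|_{\bar y}\qquad\text{and}\qquad\|\varphi\mid\psi\|_{\bar y}\ge\|\theta\mid\chi\|_{\bar y}+r,$$
where $r\ge0$. These are false if a proportion is undefined. We write $\|\varphi\|_{\bar y}$ for an unconditional proportion. The statement $\|\varphi\|_{\bar y}\geq r$ is expressible in CPL.

(ii) A *lifted Bayesian network* $\mathfrak G$ for $\sigma$ has a directed acyclic graph on $\sigma$. For each $R\in\sigma$ it has finitely many mutually exclusive and exhaustive *aggregation formulas* $\chi_{R,i}(\bar x)$, which are CPL-formulas in the parents of $R$, and numbers $\mu_{R,i}\in[0,1]$.

(iii) The distribution $\mathbb P_n$ generates the relations in an order compatible with the graph. Given the earlier relations, the atoms $R(\bar a)$ are independent, and $R(\bar a)$ has probability $\mu_{R,i}$ if $\chi_{R,i}(\bar a)$ holds.

A formula is *noncritical* if its numbers $r$ avoid a finite set determined by $\mathfrak G$, the quantifier rank and the number of free variables [16, Definition 4.30]. All first-order formulas are noncritical. A network is *noncritical*, or *quantifier-free*, if all its aggregation formulas are. A network or formula is *rational* if all numbers in it are. We use noncriticality only through the following result.

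**Theorem 2.2 (Koponen [16]).** *Let $\mathfrak G$ be noncritical.*

*(a) For every noncritical $\varphi(\bar x)$ there is a quantifier-free $\varphi^*(\bar x)$ such that $1-\mathbb P_n(\forall\bar x(\varphi\leftrightarrow\varphi^*))$ is negligible.*

*(b) There is a quantifier-free network $\mathfrak G^*$ for $\sigma$, with distributions $\mathbb P^*_n$, such that $\|\mathbb P_n-\mathbb P_n^*\|$ is negligible.*

*If $\mathfrak G$ and $\varphi$ are rational, then $\mathfrak G^*$ is rational, and $\mathfrak G^*$ and $\varphi^*$ can be computed.*

Part (a) is Theorem 3.14 of [16]. Part (b) is what the proof of Theorem 3.16 there establishes; see the proof of Corollary 4.42(c). The aggregation formulas are replaced, layer by layer, by quantifier-free formulas in the earlier layers, and the two distributions agree outside a set of negligible probability. For computability see Remark 3.17 there.

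**Lemma 2.3 (Hoeffding [12]).** *The mean of $m$ independent random variables with values in an interval of real numbers of length $\ell$ deviates from its expectation by more than $\varepsilon$ with probability at most $2e^{-2\varepsilon^2m/\ell^2}$. The same bound holds for every convex combination of such means with a common expectation, whatever the dependence between the means.*

For the next result fix $j$ and finitely many labels. A *labelled set* is a finite ordered set in which every nonempty subset with fewer than $j$ elements has a label.

**Theorem 2.4 (Nešetřil–Rödl [20], Abramson–Harrington [1]).** *For every labelled set $\lambda$ and every $q$ there is a labelled set $\Lambda$ with the following property. For every $q$-colouring of the $j$-element subsets of $\Lambda$, there is a copy of $\lambda$ in $\Lambda$ in which isomorphic $j$-element subsets have the same colour.*

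## 3. Hidden relations and the main results

Throughout this section $\mathfrak G$ is a noncritical network for $\sigma$, $d$ is the largest arity in $\sigma$, and $\tau\subseteq\sigma$. The symbols in $\tau$ are *observed* and the others are *hidden*.

**Definition 3.1 (Evidence).** The *likelihood* of a $\tau$-structure $\mathcal B$ with domain $[n]$ is
$$\mathbb P_n(\mathcal B)=\mathbb P_n(\{\mathcal A:\mathcal A\restriction\tau=\mathcal B\}).$$
The *posterior* $\mathbb P_n(\,\cdot\mid\mathcal B)$ is $\mathbb P_n$ conditioned on this set. A statement holds *for typical $\mathcal B$* if the total likelihood of those $\mathcal B$ for which it fails is negligible.

**Definition 3.2 (Basic formulas).** A formula of $CPL(\tau)$ is *basic* if it is a Boolean combination of atomic formulas and formulas $\|\psi\|_{\bar z}\ge r$, where $\psi$ is quantifier-free and $r$ is rational.

**Theorem 3.3 (Posterior quantifier elimination).** *For every noncritical $\varphi(\bar x)\in CPL(\sigma)$ there are basic formulas $\theta_1(\bar x),\dots,\theta_l(\bar x)\in CPL(\tau)$, numbers $\alpha_1,\dots,\alpha_l\in[0,1]$ and $c>0$ such that the following holds for typical $\mathcal B$. Every $\bar a\in[n]^{|\bar x|}$ satisfies exactly one $\theta_i$ in $\mathcal B$, and for this $i$,*
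$$\big|\mathbb P_n(\varphi(\bar a)\mid\mathcal B)-\alpha_i\big|\le e^{-cn}.$$

**Theorem 3.4 (Product formula for the likelihood).** *There are basic formulas $\theta_i(x_1,\dots,x_{k_i})\in CPL(\tau)$ with $1\le k_i\le d$, for $i=1,\dots,l$, positive numbers $w_0,\dots,w_l$ and $c>0$ such that the following holds for typical $\mathcal B$. Each $\theta_i(\mathcal B)$ is a symmetric set of tuples with distinct entries, and*
$$\mathbb P_n(\mathcal B)=\big(1+O(e^{-cn})\big)\;w_0\prod_{i=1}^l w_i^{\,|\theta_i(\mathcal B)|/k_i!}.$$
*If $\mathfrak G$ is rational then so are the $w_i$.*

So on typical evidence the sum over all hidden relations equals, up to a negligible error, the weight given by a Markov logic network with soft constraints $\theta_i$. Nothing is claimed about the value of the product on atypical evidence.

**Corollary 3.5 (Entropy).** *There is a polynomial $p$ of degree at most $d$ such that $-\sum_{\mathcal B}\mathbb P_n(\mathcal B)\log\mathbb P_n(\mathcal B)-p(n)$ is negligible.*

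**Theorem 3.6 (Polynomial time inference).** *Let $\mathfrak G$ be rational. There are $c>0$ and two algorithms with input $\mathcal B$ such that the following hold.*

*(a) The first is deterministic and runs in polynomial time. For typical $\mathcal B$ it computes $\mathbb P_n(\mathcal B)$ with relative error at most $e^{-cn}$.*

*(b) The second is randomized and runs in time $O(n^{d+4})$ on a random access machine. For typical $\mathcal B$ it outputs a $\sigma$-structure whose distribution is within total variation distance $e^{-cn}$ of $\mathbb P_n(\,\cdot\mid\mathcal B)$.*

**Theorem 3.7 (Effectiveness).** *For rational $\mathfrak G$ and $\varphi$, the formulas $\theta_i$, the numbers $\alpha_i$ and $w_i$, and the two algorithms can be computed from $\mathfrak G$, $\tau$ and $\varphi$.*

**Remark 3.8 (Other queries and other evidence).** By repeated sampling, the posterior probability of *any* polynomial time property can be estimated on typical evidence within any inverse polynomial error. This includes critical CPL-formulas and queries which mention unboundedly many elements.

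Missing data are also covered. If $R$ is seen only where a relation $M$ holds, add a symbol defined by $R\wedge M$, and observe this symbol together with $M$. Adding such a symbol to both $\mathfrak G$ and $\mathfrak G^*$ preserves Theorem 2.2(b).

**Proposition 3.9 (The hypotheses are needed).**

*(a) For some rational quantifier-free network and some $\tau$, it is NP-hard to decide whether $\mathbb P_n(\mathcal B)>0$.*

*(b) For some rational network with critical aggregation formulas and some $\tau$, an algorithm as in Theorem 3.6(b) would, with probability tending to 1, find a clique of size $\Theta(n^{1/4})$ in $G(n,1/2)$ with a planted clique of that order.*

**Proof.** (a) Let two hidden unary relations assign one of three colours to each element, each colour with positive probability. Let the observed atom $E(x,y)$ have probability $1/2$ if the colours of $x$ and $y$ differ, and probability 0 otherwise. Then a graph has positive likelihood if and only if it is 3-colourable.

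(b) Let $E_1,F_1,E_2,F_2,H$ be hidden binary relations whose atoms are independent with probability $1/2$. Using probabilities 0 and 1, define
$$
\begin{aligned}
S(x)&\iff\|E_1(x,y)\|_y=\|F_1(x,y)\|_y,\\
C(x)&\iff S(x)\wedge\|S(y)\wedge E_2(x,y)\|_y=\|S(y)\wedge F_2(x,y)\|_y,\\
G(x,y)&\iff x\ne y\wedge\big((H(x,y)\leftrightarrow H(y,x))\vee(C(x)\wedge C(y))\big).
\end{aligned}
$$
Only $G$ is observed. Two independent $\mathrm{Bin}(m,1/2)$ variables are equal with probability asymptotic to $(\pi m)^{-1/2}$. Different $x$ use different atoms, so with probability tending to 1 we have $|S|=\Theta(n^{1/2})$ and $|C|=\Theta(n^{1/4})$. Given $|C|$, the graph $G$ is $G(n,1/2)$ with a clique planted on a uniformly random set of that size. A posterior sample of $C$ has the same joint distribution with $G$ as $C$ itself, so it is a clique of the required size. $\square$

## 4. Proofs of Theorems 3.3, 3.4, 3.6 and 3.7

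We work first with the quantifier-free network $\mathfrak G^*$ on an infinite domain. Lemmas 4.3–4.7 describe what infinite evidence reveals about a finite configuration. Lemmas 4.8–4.12 show that the posterior can be sampled by bounded local steps, taken in a suitable order. Lemma 4.13 gives the product formula. We then return to finite evidence and to $\mathfrak G$, and finally prove effectiveness.

**Definition 4.1 (Faces and cells).** A *face* is a nonempty subset of $\mathbb N^+$ with at most $d$ elements. A *complex* is a set of faces which is closed under taking nonempty subsets. Let $\langle A\rangle$ be the complex of all faces contained in $A$. The *cell* of a $\sigma$-structure at a face $e$ consists of the truth values of the atoms $R(\bar a)$ with $\operatorname{rng}(\bar a)=e$. An *assignment* to a set of faces gives a cell to each of them.

In $\mathfrak G^*$ the probability of $R(\bar a)$ depends only on atoms of earlier relations whose ranges are contained in $\operatorname{rng}(\bar a)$. Grouping the atoms by their ranges, we see that $\mathbb P_n^*$ is a product of factors $K_e$, for $e\in\langle[n]\rangle$. Here $K_e$ is a probability distribution on the cells at $e$, which depends on the cells at the proper subsets of $e$ but not on $n$.

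Let $X$ be the random $\sigma$-structure on $\mathbb N^+$ obtained by drawing the cells in order of size, independently within each size, according to the $K_e$. We write $\Pr$ for probabilities concerning $X$. Put $O=X\restriction\tau$. Let $X[\mathbf C]$ be the assignment of $X$ to a set $\mathbf C$ of faces. We abbreviate $X[\langle A\rangle]$ to $X[A]$, and $X[\langle[n]\rangle]$ to $X_n$, and we define $O[A]$ and $O_n$ similarly. The following properties are immediate.

- $X_n$ has distribution $\mathbb P_n^*$, and $X$ is *exchangeable*: its distribution is invariant under permutations of $\mathbb N^+$.
- Suppose that $\mathbf C$ and $\mathbf C\cup\mathbf L$ are finite complexes with $\mathbf C\cap\mathbf L=\emptyset$. Given $X[\mathbf C]=y$, the distribution of $X[\mathbf L]$ is $K(\,\cdot\mid y)=\prod_{e\in\mathbf L}K_e$. It depends only on the cells of $y$ at subsets of faces in $\mathbf L$.
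- If $g,T_1,T_2,\dots$ are disjoint, then the $X[g\cup T_i]$ are conditionally independent given $X[g]$.

**Definition 4.2 (Classes).** A *value* on a finite complex $\mathbf C$ is an assignment which $X[\mathbf C]$ takes with positive probability. Two values are *equivalent*, written $y\approx y'$, if $O$ has the same conditional distribution given $X[\mathbf C]=y$ as given $X[\mathbf C]=y'$. The equivalence classes are called *classes*, and we write $\Pr(\Gamma)$ for $\Pr(X[\mathbf C]\in\Gamma)$. A random variable or event is *observable* if it is almost surely a measurable function of $O$.

Permutations map classes to classes, and equivalent values have the same $\tau$-part.

Let $X'$ be a conditionally independent copy of $X$ given $O$. Then $X'\restriction\tau=O$, and the pair $(X,X')$ is exchangeable.

**Lemma 4.3.** *Let $\mathbf D$ be a finite complex which contains all nonempty proper subsets of a face $e$, but not $e$. Then the conditional distribution of the cell of $X$ at $e$, given $X[\mathbf D]$ and $X'[\mathbf D]$, is $K_e(\,\cdot\mid X[\mathbf D])$.*

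**Proof.** Let $e=\{a_1,\dots,a_k\}$ and fix a cell $\gamma$. Let $u$ be the indicator that $X$ has the cell $\gamma$ at $e$, minus $K_e(\gamma\mid X[\mathbf D])$. Every face of $\mathbf D$ omits some $a_i$. So the indicator that $(X[\mathbf D],X'[\mathbf D])$ equals a given pair is a product $f_1\cdots f_k$, where $f_i$ is $\{0,1\}$-valued and depends only on cells at faces omitting $a_i$. We must show that $\mathbb E[uf_1\cdots f_k]=0$.

Take disjoint sets $V_1,\dots,V_k$ of $m$ new elements each. For $\bar v\in V_1\times\dots\times V_k$, define $u(\bar v)$ and $f_i(\bar v)$ by substituting $v_1,\dots,v_k$ for $a_1,\dots,a_k$. By exchangeability,
$$\mathbb E[uf_1\cdots f_k]=\mathbb E\Big[m^{-k}\sum_{\bar v}u(\bar v)f_1(\bar v)\cdots f_k(\bar v)\Big].$$
Note that $f_i(\bar v)$ does not depend on $v_i$. Let $M$ be the largest absolute value of the inner average when each $f_i$ is replaced by an arbitrary $\{0,1\}$-valued function of $\bar v$ which does not depend on $v_i$. There are $2^{km^{k-1}}$ choices of such functions.

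Given the cells of $X$ of size less than $k$, the $u(\bar v)$ are independent, have mean 0 and lie in $[-1,1]$. By Lemma 2.3,
$$\Pr(M>\varepsilon)\le 2^{km^{k-1}+1}e^{-\varepsilon^2m^k/2},$$
which tends to 0 as $m\to\infty$. Hence $|\mathbb E[uf_1\cdots f_k]|\le\mathbb E M\to0$. $\square$

**Lemma 4.4 (Evidence only rules out).** *Let $\mathbf C$ be a finite complex. The class of $X[\mathbf C]$ is observable. Consequently:*

*(i) The conditional distribution of $X[\mathbf C]$ given $O$ is its prior distribution conditioned on this class.*

*(ii) A function of $X[\mathbf C]$ is observable if and only if it is constant on classes.*

**Proof.** Let $A$ be a finite set with $\mathbf C\subseteq\langle A\rangle$, and let $f$ be the indicator of an event concerning $O[A]$. Put $F(y)=\mathbb E[f\mid X[\mathbf C]=y]$.

Add the faces of $\langle A\rangle\setminus\mathbf C$ to $\mathbf C$ one at a time, in order of size, and apply Lemma 4.3 at each step. This shows that the conditional distribution of $X[A]$ given $X[\mathbf C]$ does not change if we also condition on $X'[\mathbf C]$. The same holds with $X$ and $X'$ interchanged. Since $f$ is the same function of $X[A]$ as of $X'[A]$, almost surely
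$$F(X[\mathbf C])=\mathbb E\big[f\mid X[\mathbf C],X'[\mathbf C]\big]=F(X'[\mathbf C]).$$
There are countably many such $f$, and their expectations determine a distribution of $O$. Hence $X[\mathbf C]\approx X'[\mathbf C]$ almost surely.

For a class $\Gamma$ let $p=\Pr(X[\mathbf C]\in\Gamma\mid O)$. Then
$$\mathbb E[p(1-p)]=\Pr(X[\mathbf C]\in\Gamma,\ X'[\mathbf C]\notin\Gamma)=0,$$
so the event $X[\mathbf C]\in\Gamma$ is observable. By the definition of $\approx$, the variables $O$ and $X[\mathbf C]$ are conditionally independent given the class. Both (i) and (ii) follow. $\square$

**Lemma 4.5.** *Let $\mathbf C\subseteq\mathbf C'$ be finite complexes and let $\Gamma'$ be a class on $\mathbf C'$. The restrictions to $\mathbf C$ of the members of $\Gamma'$ lie in a single class $\Gamma$. For every $y\in\Gamma$,*
$$K\big(\{z:(y,z)\in\Gamma'\}\mid y\big)=\Pr(\Gamma')/\Pr(\Gamma).$$
*In particular, every $y\in\Gamma$ extends to a member of $\Gamma'$.*

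**Proof.** The class of $X[\mathbf C]$ is observable, so it is constant on $\Gamma'$ by Lemma 4.4(ii). The event $X[\mathbf C']\in\Gamma'$ is observable, so its probability given $X[\mathbf C]=y$ is the same for all $y\in\Gamma$. It therefore equals its probability given $X[\mathbf C]\in\Gamma$. $\square$

The following notation refers to $X$. We also use it with any value on a sufficiently large complex in place of $X$. Let $N(\mathbf C)$ be the probability of the class of $X[\mathbf C]$. This is an observable random variable. If $\mathbf L$ is disjoint from $\mathbf C$, the set $\mathbf C\cup\mathbf L$ is a complex and $y\approx X[\mathbf C]$, put
$$N(\mathbf L\mid\mathbf C)=\frac{N(\mathbf C\cup\mathbf L)}{N(\mathbf C)},\qquad Z(\mathbf L\mid y)=\{z:(y,z)\approx X[\mathbf C\cup\mathbf L]\}.$$
By Lemma 4.5, the set $Z(\mathbf L\mid y)$ has mass $N(\mathbf L\mid\mathbf C)$ under $K(\,\cdot\mid y)$, for every such $y$.

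**Lemma 4.6 (Monotonicity).** *Let $\mathbf D\subseteq\mathbf C$ be finite complexes. Let $\mathbf L$ be disjoint from $\mathbf C$ and such that $\mathbf D\cup\mathbf L$ is a finite complex. Then $N(\mathbf L\mid\mathbf C)\le N(\mathbf L\mid\mathbf D)$. If equality holds, then $Z(\mathbf L\mid y)=Z(\mathbf L\mid y\restriction\mathbf D)$ for all $y\approx X[\mathbf C]$.*

**Proof.** Restriction preserves equivalence by Lemma 4.5, so $Z(\mathbf L\mid y)\subseteq Z(\mathbf L\mid y\restriction\mathbf D)$. The distributions $K(\,\cdot\mid y)$ and $K(\,\cdot\mid y\restriction\mathbf D)$ coincide, and every member of the larger set has positive mass. $\square$

For a tuple $\bar a$ of $k$ distinct elements, let $X[\bar a]$ be the value on $\langle[k]\rangle$ obtained from $X[\operatorname{rng}(\bar a)]$ by renaming $a_i$ to $i$.

**Lemma 4.7 (Recognizing classes).** *Fix $k\geq 1$. For each class $\Gamma$ on $\langle[k]\rangle$ there is a basic formula $\theta_\Gamma(x_1,\dots,x_k)$ such that, outside an event of negligible probability, $\theta_\Gamma(O_n)$ is the set of all $\bar a\in[n]^k$ with distinct entries and $X[\bar a]\in\Gamma$. There is also a procedure which, given $O_n$ and $\bar a$, runs in time $O(n)$ and, outside an event of negligible probability, returns the class of $X[\bar a]$ for all such $\bar a$.*

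**Proof.** For each pair of inequivalent values, choose a quantifier-free $\tau$-formula $\psi(\bar x,\bar z)$, with $|\bar z|=l\ge1$, such that
$$t_\psi(y)=\Pr\big(O\models\psi(1,\dots,k+l)\mid X_k=y\big)$$
differs on the two values. The finitely many functions $t_\psi$ are constant on classes and together determine the class.

Condition on $X[\bar a]=y$, and take $\lfloor(n-k)/l\rfloor$ disjoint $l$-tuples $\bar b$ of distinct elements outside $\bar a$. The events $\psi(\bar a,\bar b)$ are independent and have probability $t_\psi(y)$. By Lemma 2.3, their frequency is within any fixed $\varepsilon$ of $t_\psi(y)$, except with negligible probability. With a union bound over $\bar a$, this gives the procedure.

The average of these frequencies over all choices of the disjoint tuples obeys the same bound, and it differs from $\|\psi(\bar a,\bar z)\|_{\bar z}$ by $O(1/n)$. Choose rational thresholds strictly between consecutive values of each $t_\psi$. Let $\theta_\Gamma$ say that the $x_i$ are distinct and that each $\|\psi\|_{\bar z}$ lies on the correct side of each threshold. $\square$

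Lemma 4.7 recognizes the classes of bounded sets only. To reach the class of $X_n$ we reveal the cells in blocks, each consisting of faces which contain a given set.

For disjoint finite sets $g$ and $W$, define
$$\mathbf L(g,W)=\{e\in\langle g\cup W\rangle: g\subseteq e\},\qquad\mathbf D(g,W)=\{e\in\langle g\cup W\rangle:g\not\subseteq e\}.$$
For finite $U\supseteq W$ disjoint from $g$, put
$$N(g,W;U)=N\big(\mathbf L(g,W)\mid\mathbf D(g,U)\big).$$
By Lemma 4.6 this number does not increase when $U$ grows. A finite complex is *$(g,W)$-ready* if it includes $\mathbf D(g,W)$ and none of its faces contains $g$.

Given $X[g\cup W]$, the number $N(g,W;U)$ is the $K$-mass of a set of assignments to $\mathbf L(g,W)$. So it lies in a finite set which does not depend on $U$. Let $N^*(g,W)$ be its least value, over all $U$ and all values on $\langle g\cup U\rangle$ which extend $X[g\cup W]$. This is a positive function of $X[g\cup W]$. Note that $N^*(\emptyset,W)=N(\langle W\rangle)$, and that $N^*(g,W)=1$ if $|g|>d$.

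**Lemma 4.8 (Finite witnesses).**

*(i) If $\mathbf C$ is $(g,W)$-ready, then $N(\mathbf L(g,W)\mid\mathbf C)\ge N^*(g,W)$.*

*(ii) There are $j\geq1$ and $p>0$, depending only on $|g|$ and $|W|$, such that for every $j$-element set $T$ disjoint from $g\cup W$,*
$$\Pr\big(N(g,W;W\cup T)=N^*(g,W)\mid X[g\cup W]\big)\ge p.$$

*(iii) As $U$ increases to an infinite set, almost surely $N(g,W;U)$ is eventually equal to $N^*(g,W)$. Hence $N^*(g,W)$ depends only on the class of $X[g\cup W]$.*

**Proof.** (i) We have $\mathbf C\subseteq\mathbf D(g,U)$ for some $U$. Apply Lemma 4.6.

(ii) For each of the finitely many values on $\langle g\cup W\rangle$, choose an extension which attains the minimum. By monotonicity all its further extensions attain the minimum too. So we may assume that all the chosen extensions have the same number $j\geq1$ of new elements. Each has positive conditional probability, and by exchangeability the choice of $T$ does not matter.

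(iii) For disjoint sets $T$, the events in (ii) are conditionally independent given $X[g\cup W]$, so almost surely one of them occurs. Thus $N^*(g,W)$ is observable, and Lemma 4.4(ii) applies. $\square$

In the next definition $s_0,\dots,s_d$ and $j_0,\dots,j_d$ are positive integers which will be fixed in Lemma 4.11.

**Definition 4.9 (Plans).** Let $W$ be an interval disjoint from $g$. If $|g|=d+1$, then the empty list is a *plan* for $(g,W)$. If $|g|=k\le d$, a plan for $(g,W)$ is obtained as follows.

1. Choose disjoint intervals $S,T\subseteq W$ with $|S|=s_k$, $|T|=j_k$ and $N(g,S;S\cup T)=N^*(g,S)$. The triple $(g,S,T)$ is the first *step*, and its *block* is $\mathbf L(g,S)$.
2. List $W\setminus S$ as $v_1,\dots,v_t$: first the elements above $S$ in increasing order, then those below $S$ in decreasing order. Let $W_i=S\cup\{v_1,\dots,v_i\}$, which is an interval. Append plans for $(g\cup\{v_i\},W_{i-1})$, for $i=1,\dots,t$.

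A plan need not exist. Whether one exists is determined by $X[g\cup W]$.

**Lemma 4.10.** *Suppose that $(g,W)$ has a plan and that $\mathbf C$ is $(g,W)$-ready. The blocks of the plan partition $\mathbf L(g,W)$. If they are added to $\mathbf C$ in order, then just before a step $(g',S,T)$ we have a $(g',S\cup T)$-ready complex $\mathbf C'$, and*
$$N(\mathbf L(g',S)\mid\mathbf C')=N(g',S;S\cup T)=N^*(g',S). \tag{4.1}$$
*Moreover, almost surely $N(\mathbf L(g,W)\mid\mathbf C)=N^*(g,W)$.*

**Proof.** The set $\mathbf L(g,W_i)$ is the disjoint union of $\mathbf L(g,W_{i-1})$ and $\mathbf L(g\cup\{v_i\},W_{i-1})$. Also, the complex $\mathbf C\cup\mathbf L(g,W_{i-1})$ is $(g\cup\{v_i\},W_{i-1})$-ready. The claims about the partition and about readiness follow by downward induction on $|g|$.

By Lemmas 4.8(i) and 4.6,
$$N^*(g',S)\le N(\mathbf L(g',S)\mid\mathbf C')\le N(g',S;S\cup T).$$
The outer terms are equal by the definition of a step, which proves (4.1).

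Multiplying (4.1) over all steps shows that $N(\mathbf L(g,W)\mid\mathbf C)$ is the same for all $(g,W)$-ready $\mathbf C$. Taking $\mathbf C=\mathbf D(g,U)$ with $U$ large, Lemma 4.8(iii) identifies this common value as $N^*(g,W)$. $\square$

**Lemma 4.11 (Plans exist).** *The numbers $s_k$ and $j_k$ can be chosen so that, for every $g$ with $|g|\le d+1$, the probability that $(g,W)$ has no plan is negligible as a function of $|W|$.*

**Proof.** By exchangeability this probability depends only on $|g|$ and $|W|$. We use downward induction on $k=|g|$. The case $k=d+1$ is trivial. Suppose that for sets of size $k+1$ the probability is at most $Ce^{-c|W|}$, and let $|g|=k$.

Call an interval $J\subseteq W$ with $|J|\geq 2$ *bad* if $(g\cup\{v\},J\setminus\{v\})$ has no plan for one of the two endpoints $v$ of $J$. Let $\kappa$ be the least probability of a value on $\langle g\rangle$, and put $C_1=2Ce^c/\kappa$. Then
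$$\Pr(J\text{ is bad}\mid X[g])\le C_1e^{-c|J|}.$$
For disjoint intervals these events are conditionally independent given $X[g]$. Choose $s=s_k$ so that
$$\sum_{l>s}C_1e^{-cl/2}\le\tfrac12 . \tag{4.2}$$
Let $j=j_k$ and $p$ be given by Lemma 4.8(ii) for sets of sizes $k$ and $s$.

Number the elements of $W$ as $1,\dots,m$, and assume that $m\ge2s$. Consider three events.

(A) For some interval $S\subseteq W$ of size $s$ there is no $T$ as in Definition 4.9. Since $W\setminus S$ contains at least $(m-s)/j-2$ disjoint intervals of size $j$, this event has negligible probability.

(B) Some interval with more than $m/2$ elements is bad. This has probability at most $m^2C_1e^{-cm/2}$.

(C) There are consecutive disjoint bad intervals, the first starting at 1, whose lengths $l_1,\dots,l_t$ all exceed $s$ and have sum greater than $m/2-1$. By conditional independence and (4.2), this has probability at most
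$$\sum_{t\ge1}\ \sum_{l_1,\dots,l_t}\ \prod_{i=1}^t C_1e^{-cl_i}\ \le\ e^{-c(m/2-1)/2}\sum_{t\ge1}2^{-t}.$$

Suppose that $(g,W)$ has no plan and that neither (A) nor (B) occurs. Let $a\le m/2$, and try $S=\{a,\dots,a+s-1\}$ in Definition 4.9. A suitable $T$ exists, so some $W_i$ with $i\geq1$ is bad. As (B) fails, $W_i$ does not contain $\{a,\dots,m\}$. Hence $W_i$ starts at $a$, and it has more than $s$ elements.

Apply this with $a=1$, then with $a$ equal to the element following the bad interval just found, and so on while $a\le m/2$. We obtain (C). So the absence of a plan implies one of three events of negligible probability. $\square$

From now on $s_k$ and $j_k$ are as in Lemma 4.11. The *local data* are the classes of $X[g\cup S\cup T]$, for all $g\subseteq[n]$ with $|g|\le d$ and all intervals $S,T\subseteq[n]$ of sizes $s_{|g|}$ and $j_{|g|}$ such that the three sets are disjoint. There are $O(n^{d+2})$ of these sets, and their sizes are bounded.

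**Lemma 4.12 (Sampling).** *Suppose that $(\emptyset,[n])$ has a plan, and let $\Gamma$ be the class of $X_n$. From the local data one can find a plan in time $O(n^{d+4})$. One can then sample from $\mathbb P^*_n(\,\cdot\mid\Gamma)$ by making $O(n^d)$ draws from finitely many fixed distributions. In particular, the local data determine $\Gamma$.*

**Proof.** By Lemmas 4.5 and 4.8(iii), the condition $N(g,S;S\cup T)=N^*(g,S)$ depends only on the class of $X[g\cup S\cup T]$. So it can be read from a finite table. We decide which pairs $(g,W)$ have plans in order of decreasing $|g|$. There are $O(n^{d+2})$ pairs. For each we try $O(n)$ intervals $S$, and for each $S$ we inspect $O(n)$ intervals $T$ and $O(n)$ pairs which have already been decided.

Now follow a plan for $(\emptyset,[n])$, starting from the empty complex. We maintain a value $y$ on the current complex $\mathbf C'$ with $y\approx X[\mathbf C']$. At the step $(g,S,T)$, draw an assignment $z$ to $\mathbf L=\mathbf L(g,S)$ from $K(\,\cdot\mid y)$ conditioned on
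$$Z\big(\mathbf L\mid y\restriction\mathbf D(g,S\cup T)\big).$$
This distribution is determined by boundedly many cells of $y$ and the class of $X[g\cup S\cup T]$.

By (4.1) and Lemma 4.6, the displayed set equals $Z(\mathbf L\mid y)$. Hence $(y,z)\approx X[\mathbf C'\cup\mathbf L]$, and $z$ is drawn with probability $K(z\mid y)/N(\mathbf L\mid\mathbf C')$. Multiplying over the steps, each $y\in\Gamma$ is produced with probability $\mathbb P_n^*(y)/\Pr(\Gamma)$. The blocks are nonempty and disjoint, so there are $O(n^d)$ steps. $\square$

**Lemma 4.13 (Local weights).** *There are positive random variables $w(g)$, for $|g|\le d$, with the following properties. The number $w(g)$ is a function of the class of $X[g]$, and this function is invariant under permutations of $\mathbb N^+$. Except with probability negligible in $|W|$,*
$$N^*(g,W)=\prod_{h\subseteq W,\ |g\cup h|\le d}w(g\cup h). \tag{4.3}$$
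*If $\mathfrak G^*$ is rational, then so are the $w(g)$.*

**Proof.** For $|g|=d+1$ both sides of (4.3) equal 1. We continue by downward induction on $|g|$.

Let $v\notin g\cup W$, and let $U\supseteq W\cup\{v\}$ be disjoint from $g$. The complex $\mathbf C=\mathbf D(g,U)\cup\mathbf L(g,W)$ is $(g\cup\{v\},W)$-ready, and
$$N(g,W\cup\{v\};U)=N(g,W;U)\cdot N\big(\mathbf L(g\cup\{v\},W)\mid\mathbf C\big).$$
By exchangeability we may assume that $W$ is an interval. If $(g\cup\{v\},W)$ has a plan, the last factor is $N^*(g\cup\{v\},W)$ by Lemma 4.10. Let $U$ grow and use Lemmas 4.8(iii) and 4.11. Except with probability negligible in $|W|$, we get
$$N^*(g,W\cup\{v\})=N^*(g,W)\cdot N^*(g\cup\{v\},W). \tag{4.4}$$

Define
$$Q(g,W)=N^*(g,W)\Big/\prod_{\emptyset\ne h\subseteq W,\ |g\cup h|\le d}w(g\cup h).$$
By (4.4) and the induction hypothesis for $g\cup\{v\}$, we have $Q(g,W\cup\{v\})=Q(g,W)$ except with probability negligible in $|W|$. Summing these probabilities gives a negligible function $\varepsilon_m$ such that
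$$\Pr\big(Q(g,W)\ne Q(g,W')\big)\le\varepsilon_m\qquad\text{whenever }W\subseteq W'\text{ and }|W|\ge m. \tag{4.5}$$

Take two disjoint infinite sets outside $g$, and let $W_m$ and $W_m'$ consist of their first $m$ elements. By (4.5) and the Borel–Cantelli lemma, both $Q(g,W_m)$ and $Q(g,W_m')$ are almost surely eventually constant. Each equals $Q(g,W_m\cup W'_m)$ with probability at least $1-\varepsilon_m$, so the two limits agree almost surely. They are also conditionally independent given $X[g]$. Therefore the common limit is a function of $X[g]$, and we call it $w(g)$.

It is positive, and rational in the rational case, because it is an eventual value of $Q$. It is observable, hence constant on classes, and exchangeability gives the invariance. By (4.5), $\Pr(Q(g,W_m)\ne w(g))\le\varepsilon_m$. By exchangeability the same holds for every $W$ of size $m$. This is (4.3). $\square$

**Proof of Theorems 3.3, 3.4 and 3.6 and Corollary 3.5.** Let $E_n$ be the event that the following three statements hold:

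- the formulas and procedures of Lemma 4.7 are correct for all $k$ up to a sufficiently large constant;
- $(\emptyset,[n])$ has a plan;
- (4.3) holds for $g=\emptyset$ and $W=[n]$.

This event is determined by $X_n$, and its complement has negligible probability. Call $\mathcal B$ *good* if $O_n=\mathcal B$ for some outcome in $E_n$. All such outcomes have the same local data, since these are computed from $\mathcal B$. By Lemma 4.12 they lie in a single class $\Gamma(\mathcal B)$, which consists of expansions of $\mathcal B$. Thus
$$\sum_{\mathcal B\text{ good}}\Pr(\Gamma(\mathcal B))\ge\Pr(E_n).$$
By Markov's inequality, outside a set of $\mathcal B$ of negligible $\mathbb P_n^*$-probability, $\mathcal B$ is good and $1-\mathbb P^*_n(\Gamma(\mathcal B)\mid\mathcal B)$ is negligible.

To pass from $\mathbb P_n^*$ to $\mathbb P_n$, put
$$\rho(\mathcal B)=\mathbb P_n(\mathcal B)^{-1}\sum_{\mathcal A\restriction\tau=\mathcal B}|\mathbb P_n(\mathcal A)-\mathbb P^*_n(\mathcal A)|.$$
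Its expectation is at most $2\|\mathbb P_n-\mathbb P_n^*\|$, so it is negligible for typical $\mathcal B$. It bounds both $|\mathbb P_n^*(\mathcal B)/\mathbb P_n(\mathcal B)-1|$ and the distance between the two posteriors. Consequently, for typical $\mathcal B$,
$$\frac{\mathbb P_n(\mathcal B)}{\Pr(\Gamma(\mathcal B))}-1\qquad\text{and}\qquad\big\|\mathbb P_n(\,\cdot\mid\mathcal B)-\mathbb P_n^*(\,\cdot\mid\Gamma(\mathcal B))\big\|\qquad\text{are negligible.} \tag{4.6}$$

*Theorem 3.3.* By Theorem 2.2(a) and Markov's inequality, for typical $\mathcal B$ the posterior probability that $\varphi$ and $\varphi^*$ disagree somewhere is negligible. By Lemma 4.5, the restriction of $\mathbb P_n^*(\,\cdot\mid\Gamma(\mathcal B))$ to $\operatorname{rng}(\bar a)$ is the prior distribution conditioned on the class of $X[\operatorname{rng}(\bar a)]$. So the probability of $\varphi^*(\bar a)$ depends only on this class and on the equalities among the entries of $\bar a$. Let the $\theta_i$ describe these finitely many cases, using Lemma 4.7, and apply (4.6).

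*Theorem 3.4.* For good $\mathcal B$, (4.3) gives
$$\Pr(\Gamma(\mathcal B))=w(\emptyset)\prod_{h\in\langle[n]\rangle}w(h).$$
Put $w_0=w(\emptyset)$. For each $k$ with $1\le k\le d$ and each value $w_i$ of $w$ on $k$-element sets, let $\theta_i$ be the disjunction of the formulas $\theta_\Gamma$ for the classes with that weight. Since $w(h)$ does not depend on an ordering of $h$, the set $\theta_i(\mathcal B)$ is symmetric. Now apply (4.6).

*Corollary 3.5.* Outside an event of negligible probability, $-\log\mathbb P_n^*(O_n)$ differs negligibly from
$$-\sum_{h\subseteq[n],\ |h|\le d}\log w(h).$$
Both quantities are always $O(n^d)$ in absolute value. The expectation of the second is a linear combination of $\binom n0,\dots,\binom nd$. This proves the claim for $\mathbb P_n^*$. Two distributions at negligible distance on a set of size $2^{O(n^d)}$ have entropies at negligible distance, so it holds for $\mathbb P_n$ too.

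*Theorem 3.6.* For (a), evaluate the product in Theorem 3.4. For (b), compute the local data in time $O(n^{d+3})$ by Lemma 4.7, and run the algorithm of Lemma 4.12. If it finds no plan or cannot continue, output anything. Each draw is from a fixed rational distribution, and can be simulated with error $2^{-n}$ using $O(n)$ fair bits. The error bound follows from (4.6). $\square$

It remains to prove Theorem 3.7, so from now on $\mathfrak G^*$ is rational. Inequivalence of two values can be verified by searching for a formula $\psi$ as in Lemma 4.7. The difficulty is to verify equivalence.

**Lemma 4.14.** *It is decidable, given $\mathfrak G^*$, $\tau$, a finite set $A$ and values $y,y'$ on $\langle A\rangle$, whether $y\approx y'$.*

**Proof.** We may assume that $y$ and $y'$ have the same $\tau$-part. Let $V$ range over finite sets disjoint from $A$, with their natural order. A *label* of a face $h\subseteq V$ is a pair of assignments to $\mathbf L(h,A)$. A *$j$-labelling* of $V$ gives a label to every face $h\subseteq V$ with $|h|\le j$. Together with $(y,y')$, it defines two assignments on the complex of all faces $e\subseteq A\cup V$ with $|e\cap V|\le j$. We identify labellings along order-preserving bijections.

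We define *$j$-rules* recursively. The $0$-rule is empty, and every $0$-labelling obeys it. A $j$-rule consists of a $(j-1)$-rule and, for each $(j-1)$-labelling of a $j$-element set $h$ which obeys it, a set of *permitted* labels of $h$. We require that:

- the set of permitted labels is the support of a coupling of the two distributions $K$ on $\mathbf L(h,A)$ given by the two assignments;
- the two components of a permitted label have the same $\tau$-part.

A $j$-labelling *obeys* the rule if all its labels are permitted. There are finitely many candidates for a $d$-rule, and each can be checked by linear programming. So it suffices to show that $y\approx y'$ if and only if a $d$-rule exists.

Given a $d$-rule, use its couplings to label the faces outside $A$ in order of size, independently within each size. This produces two infinite structures with the same $\tau$-reduct, distributed as $X$ given $y$ and as $X$ given $y'$. Hence $y\approx y'$.

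Conversely, suppose that $y\approx y'$. Call a $j$-labelling of $V$ *realizable* if its two assignments extend to equivalent values on a finite complex in which every face has at most $j$ elements from $V$. Realizability passes to subsets of $V$. By induction on $j$ we construct a $j$-rule such that every labelling which obeys it is realizable. For $j=0$ this is the assumption $y\approx y'$.

Suppose that we have such a $(j-1)$-rule. Consider a labelling of $V$ which obeys it, realized by $u\approx u'$ on a complex $\mathbf C$. Then $\mathbf C$ is $(h,A)$-ready for each $j$-element set $h\subseteq V$.

For each such $h$, and each assignment $z$ to $\mathbf L(h,A)$ with $K(z\mid u)>0$, take a set $T$ of new elements. Add $\mathbf D(h,A\cup T)$ to $\mathbf C$, and extend $u$ by the cells of an extension which attains the minimum $N^*(h,A)$ for $(u,z)$. Extend $u'$ by Lemma 4.5 so that $u\approx u'$ still holds. All faces of the enlarged $\mathbf C$ have fewer than $j$ elements from $V$. By Lemmas 4.6 and 4.8(i), for all these $h$ and $z$ we now have
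$$N(\mathbf L(h,A)\mid\mathbf C)=N^*(h,A)\qquad\text{at }(u,z). \tag{4.7}$$

Let $M_h=\{(z,z'):(u,z)\approx(u',z')\}$. By Lemma 4.5, every class on $\mathbf C\cup\mathbf L(h,A)$ has the same mass given $u$ as given $u'$. Coupling independently within each class, we see that $M_h$ satisfies both requirements for a set of permitted labels.

We claim that *every* choice of labels $(z_h,z_h')\in M_h$ gives a realizable $j$-labelling. Add the blocks $\mathbf L(h,A)$ one at a time. When the block of $h$ is added, the current complex $\mathbf C'\supseteq\mathbf C$ is $(h,A)$-ready. By (4.7) and Lemmas 4.8(i) and 4.6,
$$N(\mathbf L(h,A)\mid\mathbf C')=N(\mathbf L(h,A)\mid\mathbf C).$$
The equality case of Lemma 4.6 shows that adding $z_h$ and $z'_h$ preserves equivalence. This proves the claim.

It remains to make $M_h$ depend only on the labelling of the proper subsets of $h$. For $m\ge j$, let $\lambda$ be a $(j-1)$-labelling which obeys the rule and contains copies of all such labellings with at most $m$ elements. It exists because permitted labels always exist. Take $\Lambda$ from Theorem 2.4, with one colour for each possible set $M_h$.

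Proceeding in order of size, replace each label of $\Lambda$ which is not permitted by a permitted one. This does not alter any copy of $\lambda$. Apply the construction above to the resulting labelling, and colour $h$ by $M_h$. On some copy of $\lambda$, the set $M_h$ depends only on the isomorphism type of $h$. This defines a $j$-rule. By the claim, every labelling with at most $m$ elements which obeys it is realizable. There are only finitely many $j$-rules, so one of them works for all $m$. $\square$

**Lemma 4.15.** *The function $N^*(g,W)$ of $X[g\cup W]$ is computable.*

**Proof.** For $g=\emptyset$ this follows from Lemma 4.14. Let $g=\{a_1,\dots,a_k\}$. Extend $\mathfrak G^*$ by observed unary *marks* $M_1,\dots,M_k$, whose atoms are independent with probability $1/2$. For each $R\in\sigma$ add an observed symbol $R^+$, where $R^+(\bar a)$ holds if and only if $R(\bar a)$ holds and some mark is absent from all entries of $\bar a$. The extended network is rational and quantifier-free.

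Condition on the marks, and suppose that $a_i$ carries only $M_i$ and that $W$ is unmarked. Let $U_0$ be the set of unmarked elements, which is almost surely infinite. The new evidence determines $O$ and the cells of $X$ at the faces in $\langle g\cup U_0\rangle$ which do not contain $g$. In turn, it is determined by $O$ and the cells at all faces which do not contain $g$.

By Lemma 4.4(i), the distribution of $X[\mathbf L(g,W)]$ given $O$ and $X[\mathbf D(g,U)]$ is $K$ conditioned on $Z(\mathbf L(g,W)\mid X[\mathbf D(g,U)])$. By Lemmas 4.6 and 4.8(iii), these sets stabilize at the same set $Z^*$, of mass $N^*(g,W)$, whether $U$ increases to $U_0$ or to $\mathbb N^+\setminus g$. By martingale convergence, the distribution given the new evidence is therefore also $K$ conditioned on $Z^*$.

Now apply Lemma 4.4(i) to the extended network. It shows that $Z^*$ consists of those $z$ which give an equivalent value of the extended network when substituted for $X[\mathbf L(g,W)]$. This set is computable by Lemma 4.14. $\square$

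**Proof of Theorem 3.7.** Compute $\mathfrak G^*$ and $\varphi^*$ by Theorem 2.2. Lemmas 4.14 and 4.5 give the classes on every finite complex, and hence the numbers $N$ and $\alpha_i$. The formulas $\psi$ of Lemma 4.7 are found by search. Since $N^*$ is computable, so are suitable $j$ and $p$ in Lemma 4.8.

The bounds in Lemma 4.11 are explicit in these quantities. They give $s_k$, $j_k$ and the tables of Lemma 4.12, as well as a computable bound for $\varepsilon_m$ in (4.5). Choose $m$ such that $\varepsilon_m$ is less than half the least probability of a value on $\langle g\rangle$. Then $w(g)$ is the unique value of $Q(g,W_m)$ with conditional probability greater than $1/2$ given $X[g]$. So the weights can be computed by downward induction on $|g|$. $\square$

## 5. Concluding remarks

Our algorithms treat the network as fixed. The exponent in Theorem 3.6(b) depends only on the largest arity, but the constant factor, and the domain size from which the error bounds are useful, may be enormous. We have not determined the complexity of the computation in Theorem 3.7.

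Theorems 3.4 and 3.6 use only that $\mathbb P_n$ is at negligible distance from a quantifier-free network. They therefore apply to every other formalism with that property. For continuous aggregation functions, as in [17], closeness in total variation cannot be expected, because small fluctuations of proportions influence many atoms. Which of our results survive in that setting?

If the probabilities may decay polynomially with $n$, then planted cliques can be expressed directly. A general tractability theorem is then unlikely, and one may ask for a description of the tractable exponents.

Finally, we have assumed that the parameters are known. The weights in Theorem 3.4 can change form at parameter values where new hidden symmetries appear. Understanding the likelihood uniformly near such values would be the natural next step towards learning lifted Bayesian networks with hidden relations.
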